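\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\hatn}[1]{\hat{\mathbf{#1}}}
\begin{document}
\title{Exact Exponents for the Resistivity Law in Quantum Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a 2D electron system whose local Hall resistivity fluctuates by an amount $\lambda$ on a length scale $a$, with a weak local resistivity $\tilde\rho$ and viscosity $\eta$. For disorder that smoothly interpolates independent values on a triangular lattice, we prove that $R_{xx}$ lies between constant multiples of $\lambda^{10/13}\tilde\rho^{3/13}+\lambda^{16/19}(\eta/a^2)^{3/19}$. These exponents have until now rested on scaling arguments or unproved hypotheses. We also obtain the exponents at an incipient plateau. For disorder on $N$ widely separated scales, the law $R_{xx}=\alpha B\,dR_{xy}/dB$ follows, with $\alpha$ tending to the relative rms density fluctuation, as soon as $N\gg\ln\ln(\lambda/\tilde\rho)$.
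\end{abstract}

\maketitle

For some forty years it has been known that the two components of the resistivity of a high mobility quantum Hall sample are tied together by the empirical law
\begin{equation}
R_{xx}=\alpha B\frac{dR_{xy}}{dB},
\label{eq:law}
\end{equation}
where $\alpha$ is nearly independent of the magnetic field $B$ \cite{Chang}. Simon and Halperin \cite{SH} traced this law to smooth fluctuations of the electron density. They argued that $R_{xx}\sim\lambda^{1-\omega}\tilde\rho^{\,\omega}$, where $\lambda$ measures the fluctuations of the local Hall resistivity and $\tilde\rho$ is the local dissipative resistivity. Equation (\ref{eq:law}) follows to the extent that $\omega$ can be neglected. Their exponents came from a percolation picture which, as they pointed out, might not be exact, and $\alpha$ was left with an undetermined factor. In this paper we prove the exponents for a class of smooth random media, with matching upper and lower bounds. We then use the result to find $\alpha$, and the number of disorder length scales that the law requires.

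We take the electron density to be $n_0+\mu\psi(\vec r/a)$, where
\begin{equation}
\psi(\vec r)=\sum_i X_i\,\phi(\vec r-\vec r_i)
\label{eq:psi}
\end{equation}
and the $\vec r_i$ form a triangular lattice of unit spacing. The $X_i$ are independent, identically distributed and bounded, with median zero. Their probability density is bounded, and is bounded away from zero near $X=0$. The profile $\phi\ge0$ is any smooth function with sixfold rotational symmetry that vanishes outside the six triangles around the origin and satisfies $\sum_i\phi(\vec r-\vec r_i)=1$. For example, one may give each hexagonal cell an independent charge and smear it with a smooth radial kernel of radius $1/4$. On any edge or triangle of the lattice, $\psi$ is a weighted mean of the values at its vertices.

The local Hall resistivity is a function $f(\nu)$ of the local filling fraction. Keeping its leading variation about the filling $\nu_0$ that corresponds to $n_0$, we write
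\begin{equation}
\rho_{xy}=\rho_0+\lambda\,\tau(\psi),\qquad \tau(h)=|h|^m\,{\rm sgn}\,h,\qquad m\ge1,
\label{eq:model}
\end{equation}
where an overall sign is absorbed in $\psi$. The generic case is $m=1$, with $\lambda=|f'(\nu_0)|\nu_0\mu/n_0$. The case $m=3$ describes the center of a plateau that is just forming.

The current is determined by
\begin{equation}
\vec E=\tilde\rho\,\vec j+\rho_{xy}\,\vec j\times\hatn z-\eta\nabla^2\vec j,\qquad
\nabla\times\vec E=0,\qquad \nabla\cdot\vec j=0,
\label{eq:sys}
\end{equation}
with $\tilde\rho>0$ and $\eta\ge0$. The viscous term is that of Ref.~\cite{SH}, to leading order in $\mu/n_0$. We work in the infinite plane, with fields that are stationary under lattice translations, and $\langle\cdot\rangle$ is the average over the disorder and a unit cell. By the Lax--Milgram lemma there is a unique solution of finite dissipation for each $\langle\vec j\rangle=\vec j_0$. Sixfold symmetry gives $\langle\vec E\rangle=R_{xx}\vec j_0+R_{xy}\vec j_0\times\hatn z$. The mean scalar product of a curl-free and a divergence-free field is the product of their means, so for $|\vec j_0|=1$
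\begin{equation}
R_{xx}=\tilde\rho\langle|\vec j|^2\rangle+\eta\langle|\nabla\vec j|^2\rangle .
\label{eq:diss}
\end{equation}

Our main result is expressed in terms of the parameter
\begin{equation}
\epsilon=\max\left\{(\tilde\rho/\lambda)^{3/(3m+10)},\ (\eta/\lambda a^2)^{3/(3m+16)}\right\}.
\label{eq:eps}
\end{equation}
We shall prove that for all sufficiently small $\epsilon$,
\begin{equation}
c\,\lambda\epsilon^m\le R_{xx}\le C\lambda\epsilon^m,\qquad |R_{xy}-\rho_0|\le C\lambda\epsilon^m .
\label{eq:main}
\end{equation}
Here and below, $c$ and $C$ denote positive constants that depend only on $m$, $\phi$ and the distribution of the $X_i$, and $\asymp$ means equality up to such factors. For $m=1$, Eq.~(\ref{eq:main}) gives $\omega=\frac3{13}$ for resistive dissipation and $\omega=\frac3{19}$ for viscous dissipation. It excludes logarithmic corrections and holds uniformly through the crossover between the two regimes.

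This conductivity problem has a long history. For $\eta=0$ it is equivalent to the diffusion of a tracer in a steady flow with stream function $\rho_{xy}$, for which Isichenko and co-workers obtained $\frac3{13}$ by a scaling argument \cite{Isichenko}. The value $\frac3{19}$ was obtained in the same way in Ref.~\cite{SH}, which also credits it to Fogler and Shklovskii. Fannjiang and Papanicolaou \cite{FP} derived $\frac3{13}$ from variational principles, under unproved assumptions about the level lines. Resummed perturbation theory \cite{Floser} and simulations \cite{Zhang} give values close to it. Very recently, Zhang {\it et al.}~\cite{Zhang} predicted $1-\omega=10/(10+3m)$ for flat levels, again by scaling. Equation (\ref{eq:main}) establishes all of these predictions for the media (\ref{eq:psi}), and adds the viscous exponent $\omega=3m/(3m+16)$. We know of no earlier unconditional proof of any of them.

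Our starting point is that trial fields of a single form can bound $R_{xx}$ from both sides. We set $a=\lambda=1$. We also set $\rho_0=0$, since $\rho_0\,\vec j\times\hatn z$ is curl-free and only shifts $R_{xy}$. Define
\begin{equation}
\xi=\epsilon^{-4/3},\qquad \ell=\xi^{7/4},\qquad\mbox{so that}\qquad
\tilde\rho\le\epsilon^{m+1}/\ell,\qquad \eta\le\epsilon^{m+3}/\ell,
\label{eq:scales}
\end{equation}
with equality in at least one of the last two relations. Given functions $u$ and $v$ with stationary gradients, let
\[
\vec j'=\hatn z\times\nabla u,\qquad \vec F=\nabla v-\tau(\psi)\nabla u .
\]
When we add $\langle\nabla v\cdot\vec j\rangle$ and $\langle\vec E\cdot\vec j'\rangle$, the Hall terms cancel, leaving
\begin{equation}
\langle\nabla v\rangle\cdot\vec j_0+\langle\vec E\rangle\cdot\langle\vec j'\rangle
=\langle\vec F\cdot\vec j\rangle+\tilde\rho\langle\vec j'\cdot\vec j\rangle+\eta\langle\nabla\vec j':\nabla\vec j\rangle .
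\label{eq:id}
\end{equation}
Identities of this kind underlie the variational principles for nonsymmetric media \cite{Variational,FP}. For each of the choices $(u_0,v_0)=(1,0)$ and $(0,1)$, we shall construct a pair with
\begin{equation}
\langle\nabla u\rangle=u_0\hatn x,\qquad \langle\nabla v\rangle=\epsilon^m v_0\hatn x,
\label{eq:means}
\end{equation}
such that the right side of (\ref{eq:id}) is at most $C(\epsilon^mR_{xx})^{1/2}$ for every unit vector $\vec j_0$. Maximizing the left side over $\vec j_0$ then gives, respectively,
\begin{equation}
R_{xx}^2+R_{xy}^2\le C\epsilon^mR_{xx},\qquad \epsilon^{2m}\le C\epsilon^mR_{xx},
\label{eq:two}
\end{equation}
and these imply (\ref{eq:main}). The construction needs three facts about the percolating part of the band $|\psi|\lesssim\epsilon$: it is sparse, it has no shortcuts, and its mesh size is of order $\xi$.

To prove these facts we use three known results on site percolation on the triangular lattice. At level $t$, call a site positive if $X_i>t$ and negative if $X_i<t$. An arm is a path of sites of one sign.

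(i) Let $|t|\le4\epsilon$, $1\le s\le s'\le C\xi$, and $k=2,3,4$. The probability that $k$ disjoint arms, not all of one sign, cross an annulus of radii $s$ and $s'$ is at most $C(s/s')^{(k^2-1)/12}$. The exponents are due to Smirnov and Werner \cite{SW}. Du {\it et al.}~\cite{Du} proved that the critical power laws hold up to constants, so that the correlation length at occupation probability $p$ is $\asymp|p-\frac12|^{-4/3}$. The stated form follows by quasi-multiplicativity and the stability of arm probabilities below that length \cite{Kesten}.

(ii) At level $-\epsilon$, a parallelogram of fixed shape and size $s$ has a lengthwise positive crossing with probability at least $1-Ce^{-cs/\xi}$. The same holds for negative crossings at level $\epsilon$ \cite{Kesten}.

(iii) At level zero, take a smooth domain of fixed shape and size $L$, with one boundary arc set positive and the complementary arc negative. The interface between the two boundary clusters, with length measured in units of $L$ and its steps counted in units of order $L^{7/4}$, converges in law as a parametrized curve to a continuous limit \cite{HLS,Du}. Consequently, for each $\delta>0$ there is a $c(\delta)>0$ such that, for large $L$ and with probability at least $1-\delta$, every stretch of this interface of diameter at least $L/2$ has at least $c(\delta)L^{7/4}$ steps.

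We shall repeatedly need to count sites at which a small change of level alters a connection, as is usual in near-critical percolation \cite{Kesten,GPS}. Let $z$ be a site of an annulus or a parallelogram, let $s\le C\xi$, and let $d$ be the smaller of $s$ and the distance from $z$ to the boundary. (Distances are understood up to a lattice spacing, and to be at least 1.) Call $z$ an $s$-{\it pinch} if $|X_z|<4\epsilon$ and, at level $X_z$, four alternating arms run from $z$ to distance $d$ and three arms, not all of one sign, run from distance $d$ to distance $s$. By (i), this has probability at most $C\epsilon\,d^{-5/4}(d/s)^{2/3}$. A region of diameter $O(s)$ contains $O(s)$ sites for each integer $d<s$, and $O(s^2)$ with $d=s$. Summing over such a region gives
\begin{equation}
\sum_z{\rm Prob}[\,z\mbox{ is an $s$-pinch}\,]\le C\epsilon s^{3/4}.
\label{eq:pinch}
\end{equation}

We begin with sparseness. Let $P(k_1,k_2)$ be the probability that the annulus of radii $2^{k_1}$ and $2^{k_2}$, with $k_1\ge3$, is crossed both by a path of sites with $X>-4\epsilon$ and by a path with $X<4\epsilon$. The paths need not be disjoint, and we set $P=1$ if $k_2\le k_1$. Replace $4\epsilon$ by a threshold that grows from zero. Either the event holds already at zero, where it is a two-arm event, or it first appears when the threshold passes some $|X_z|$. In the second case, at level $X_z$, the site $z$ has arms of one sign to both boundaries and lies on a circuit that is otherwise of the opposite sign. If $2^k\le|z|<2^{k+1}$, it is therefore a $2^{k-2}$-pinch. The parts of the annulus inside radius $2^{k-1}$ and outside radius $2^{k+2}$ must also be crossed, and these three events involve disjoint sets of sites. Hence, with some constant $C_0\ge1$,
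\[
P(k_1,k_2)\le C_0\,2^{-(k_2-k_1)/4}+C\epsilon\sum_{k=k_1}^{k_2-1}2^{3k/4}P(k_1,k-1)P(k+2,k_2).
\]
The sum of the factors $\epsilon2^{3k/4}$ is $O((2^{k_2}/\xi)^{3/4})$. Induction on $k_2-k_1$ therefore gives, for a small constant $c_0$,
\begin{equation}
P(k_1,k_2)\le2C_0\,2^{-(k_2-k_1)/4}\qquad\mbox{whenever }2^{k_2}\le c_0\xi .
\label{eq:sparse}
\end{equation}

We next exclude shortcuts, which were the source of the doubt expressed in Ref.~\cite{SH}. Call a lattice edge a {\it wall} if $X>4\epsilon$ at both ends or $X<-4\epsilon$ at both ends. A {\it channel} is a path of adjacent triangles that crosses no wall. Any curve in the band $|\psi|<4\epsilon$, moved slightly so as to miss the sites, follows a channel. Each edge crossed by a channel has an end with $X>-4\epsilon$ and an end with $X<4\epsilon$. A channel is thus accompanied by two paths of the kind counted in (\ref{eq:sparse}).

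We measure the length of a channel by the number of edges of a special type that it crosses. By Sard's theorem, there are short closed intervals $I_+\subset(0,\infty)$ and $I_-\subset(-\infty,0)$ of positive probability with the following property: if the end values of an edge lie in $I_+$ and $I_-$, then $\psi$ has nonzero slope along the edge wherever it vanishes. Call the edge $ik$ a {\it gate} if $X_i\in I_+$, $X_k\in I_-$, and all six neighbors of $i$ have $X\le\frac12\min I_+$. (The slope and neighbor conditions are needed only in the viscous case.) Let $Q$ be a lattice parallelogram with sides $4L$ and $L$, whose long sides we call top and bottom. We claim that for each $\delta>0$ there are $c_1,c_2>0$ such that, for $L=\lfloor c_1\xi\rfloor$ and small $\epsilon$,
\begin{equation}
{\rm Prob}\left[\begin{array}{c}\mbox{every channel crossing $Q$ from bottom to top}\\ \mbox{passes at least $c_2L^{7/4}$ gates}\end{array}\right]\ge1-\delta .
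\label{eq:long}
\end{equation}

Consider first level zero. The clusters of $Q$ that join top to bottom, which we call spanning, alternate in sign from left to right. Consecutive ones are separated by a spanning interface. Enclose $Q$ in a smooth domain of fixed shape whose boundary contains the top and the bottom, with the top in the positive arc and the bottom in the negative arc. Each spanning interface has a stretch that crosses the interior rows of $Q$. The positive side of this stretch is attached to the top and its negative side to the bottom, so it is part of the interface in (iii). With probability at least $1-\delta/4$, therefore, every spanning interface cuts at least $c(\delta/4)L^{7/4}$ edges. Given all the signs, each of these edges is a gate with probability at least $c$, independently for edges more than a few spacings apart. There are at most $4L$ spanning interfaces. A binomial tail bound now shows that, with probability at least $1-\delta/2$, each of them cuts at least $2c_2L^{7/4}$ gates. The constant $c_2$ depends on $\delta$ but not on $c_1$.

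Now let the level move from $-4\epsilon$ to $4\epsilon$, and call $Q$ stable if the number of spanning clusters of each sign never changes. If one of these numbers changes at level $X_z$, some spanning cluster is created or destroyed there, since two of one sign can merge only by cutting the one between them. For one choice of its sign, say positive, $z$ then lies on every spanning path of its cluster. It has positive arms to the top and the bottom. By planar duality it also has, on each side of these, a negative arm ending on the lateral side or on the farther of the top and the bottom. Thus $z$ is an $s$-pinch, with $s$ a fixed fraction of its distance to the nearest corner. Summing (\ref{eq:pinch}) over dyadic $s$, we find that $Q$ is unstable with probability at most $C\epsilon L^{3/4}$.

Call the spanning clusters of $\{X>4\epsilon\}$ and of $\{X<-4\epsilon\}$ {\it cores}. If $Q$ is stable, each spanning cluster at each level in $[-4\epsilon,4\epsilon]$ contains exactly one core of its own sign. The two paths that accompany a crossing channel then single out a positive core $K_+$ and a negative core $K_-$. A spanning path in a negative core can be crossed neither by the channel nor by a path with $X>-4\epsilon$. The channel therefore lies on the same side of every negative core as $K_+$ does. Likewise, it lies on the same side of every positive core as $K_-$ does. Since the cores alternate in sign, this is possible only if $K_+$ and $K_-$ are consecutive and the channel runs between them. It must then cross every edge that joins $K_+$ to $K_-$. These include all the edges cut by one spanning interface of level zero, apart from those with an end outside the cores, which we call fragile.

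It remains to count fragile edges when $Q$ is stable. Suppose that the positive end $i$ of such an edge leaves its spanning cluster as the level rises past $X_z$; the negative case is the same. Either $z=i$, or $z$ separates $i$ from a cluster that still spans. In the latter case let $s=|z-i|$. Two distinct positive clusters then run from $z$ to distance $cs$, and we may choose this radius so that its circle meets $Q$ in a connected set. The clusters are separated by a negative arm out to that circle, and by a second one out to the circle or the boundary of $Q$. So $z$ is a $cs$-pinch. At the same level there are arms of both signs from $i$ to distance $s/2$, and from distance $2s$ to distance $cL$ if $2s<cL$. These involve other sites, and by (i) they contribute a factor $CL^{-1/4}$. The case $z=i$ has probability at most $C\epsilon L^{-1/4}$. Summing over $z$ by (\ref{eq:pinch}), and over the $O(L^2)$ edges, we bound the mean number of fragile edges by $C\epsilon L^{3/4}L^{7/4}$.

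Since $\epsilon L^{3/4}\le c_1^{3/4}$, Markov's inequality lets us choose $c_1$ so small that, with probability at least $1-\delta/2$, $Q$ is stable and has at most $c_2L^{7/4}$ fragile edges. This proves (\ref{eq:long}).

A Peierls argument extends (\ref{eq:long}) to larger distances. Tile the plane with rhombic blocks of side $2L$. The ring between a block and the concentric rhombus of side $4L$ is covered by four copies of $Q$, and a channel that crosses the ring crosses one of these the short way. Call the block good if all four have the property in (\ref{eq:long}). A channel crossing an annulus of radii $s$ and $2s$, with $s\ge2\xi$, visits a self-avoiding chain of $k\asymp s/L$ touching blocks well inside the annulus. There are at most $Ck^28^k$ such chains. Each contains $k/25$ blocks whose rings are disjoint and independent, and the probability that half of these are bad is at most $2^{k/25}(4\delta)^{k/50}$. We fix $\delta$ small enough that the sum over chains decays exponentially. Then, except with probability $Ce^{-cs/\xi}$, every channel crossing the annulus passes at least $c_3s\ell/\xi$ gates, for some constant $c_3>0$.

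The third fact follows from (ii). Except with probability $Ce^{-cs/\xi}$, each of the sets $\{\psi>-\epsilon\}$ and $\{\psi<\epsilon\}$ contains a circuit around the same annulus, and a path from radius $s$ to radius $4s$. Their intersection $\{|\psi|<\epsilon\}$ then does so too. Otherwise it would be blocked by a connected subset of $\{|\psi|\ge\epsilon\}$. On that subset $\psi$ has one sign, so it would block one of the two larger sets.

Call the radius $s$ regular if both the gate bound and this circuit and path property hold. For annuli centered at $\vec r$, let $S(\vec r)$ be the first of the radii $2\xi,4\xi,8\xi,\dots$ from which onward all are regular. Then $\langle S^2\rangle\le C\xi^2$, and $S(\vec r)$ depends only on sites farther than $\xi$ from $\vec r$.

Let ${\cal N}$ be the union of the unbounded components of $\{|\psi|<4\epsilon\}$, and let $\chi$ be its indicator function. If $\vec r\in{\cal N}$, then $|\psi(\vec r)|<4\epsilon$. This depends on three sites, and has probability at most $C\epsilon$ because one of them has weight at least $\frac13$. The event in (\ref{eq:sparse}) must also occur around $\vec r$, between radius 8 and a radius of order $c_0\xi$. These two events and $S(\vec r)$ are independent, so
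\begin{equation}
\langle\chi\rangle\le C\epsilon\ell/\xi^2,\qquad \langle\chi S^2\rangle\le C\epsilon\ell .
\label{eq:vol}
\end{equation}

We can now build the trial fields from two approximations to the coordinate $x$. Let ${\cal N}_0\subset{\cal N}$ be the closure of the union of the unbounded components of $\{|\psi|<\epsilon\}$, and call the components of its complement islands. The circuits and paths at regular radii link up to infinity, so the island containing $\vec r$ lies within distance $2S(\vec r)$ of it. On each island let $b$ be the $x$ coordinate of the centroid, and on ${\cal N}_0$ let $b=x$. Then $|b-x|\le2S$.

The second approximation varies slowly along the band. It takes the place of the circulation coordinate in the boundary layer constructions of Ref.~\cite{FP}. For triangles $T$ and $T'$, let $D(T,T')$ be the least number of gates passed by a channel between them, or infinity if there is no such channel. Let $x(T')$ be the $x$ coordinate of the center of $T'$, and put
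\begin{equation}
G(T)=\inf_{T'}\,[\,x(T')+M\,D(T,T')\,],\qquad M=\frac{4\xi}{c_3\ell}.
\end{equation}
Let $\vec r\in T$. If $T'$ is at a distance between $2s$ and $4s$ from $\vec r$, with $s$ regular, then $MD\ge4s$, so the bracket is at least $x$. Nearer triangles give at least $x-2S$, and $T'=T$ gives at most $x+1$. Hence $|G-x|\le2S$. Moreover, $G$ changes by at most $M$ across a gate, and does not change across an edge that is neither a gate nor a wall.

To smooth out the jumps, cover each gate, except for small neighborhoods of its ends, by a thin rectangular window. Let $p$ be the coordinate along the gate and $q$ the coordinate across it. By compactness the windows can be given a fixed size such that they are disjoint, $|\psi|\ge c$ on their short sides and on the uncovered ends of the gate, and $|\partial_p\psi|\ge c$ wherever $|\psi|<c$ inside them. Let $g=G$ outside the windows. Inside each, let $g$ be a smooth step in $q$ between the two adjacent values of $G$. For small $\epsilon$, the band $|\psi|<4\epsilon$ meets none of the remaining discontinuities. On the band, then, $g$ is smooth, its first and second derivatives are $O(M)$, and $|g-b|\le CS$.

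Finally, choose smooth functions $U(h)$ and $V(h)$ that equal $u_0$ and $v_0$ for $|h|\le2$, vanish for $|h|\ge3$, and satisfy
\begin{equation}
V'=\tau U',\qquad \int w\,dh=0,\qquad\mbox{where}\quad w=V-\tau U .
\label{eq:UV}
\end{equation}
Integration by parts gives $\int w\,dh=-\frac m{m+1}\int|h|^{m+1}U'dh$. All the conditions can therefore be met by prescribing the integrals of $U'$ against the independent functions $1$, $|h|^m$ and $|h|^{m+1}$ on each of the intervals $2<|h|<3$. Our trial fields are
\begin{equation}
u=u_0b+\chi\,U(\psi/\epsilon)(g-b),\qquad
v=\epsilon^m\left[v_0b+\chi\,V(\psi/\epsilon)(g-b)\right].
\label{eq:trial}
\end{equation}
They are smooth: $b$ drops out near ${\cal N}_0$ and is locally constant elsewhere, while $U$ and $V$ vanish near the boundary of ${\cal N}$. The differences $u-u_0x$ and $v-\epsilon^mv_0x$ are stationary and square integrable, which gives (\ref{eq:means}). By (\ref{eq:UV}), the large terms proportional to $g-b$ cancel in $\vec F$, leaving
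\begin{equation}
\vec F=\epsilon^m\chi\,w(\psi/\epsilon)\nabla g .
\label{eq:F}
\end{equation}
We also have $|\nabla u|\le C\chi S/\epsilon$ and $|\nabla\nabla u|\le C\chi S/\epsilon^2$. Equation (\ref{eq:vol}) now yields
\begin{equation}
\langle|\vec j'|^2\rangle\le\frac{C\ell}{\epsilon},\qquad
\langle|\nabla\vec j'|^2\rangle\le\frac{C\ell}{\epsilon^3},\qquad
\langle|\vec F|^2\rangle\le\frac{C\epsilon^{2m+1}}{\ell}.
\label{eq:norms}
\end{equation}
By (\ref{eq:diss}), (\ref{eq:scales}) and the Schwarz inequality, the last two terms of (\ref{eq:id}) are at most $C(\epsilon^mR_{xx})^{1/2}$. In the resistive regime, where $\tilde\rho=\epsilon^{m+1}/\ell$, we also have $\langle\vec F\cdot\vec j\rangle^2\le\langle|\vec F|^2\rangle R_{xx}/\tilde\rho\le C\epsilon^mR_{xx}$. This proves (\ref{eq:main}) in that regime.

In the viscous regime, where $\eta=\epsilon^{m+3}/\ell$, we must bound $\langle\vec F\cdot\vec j\rangle$ using only $\nabla\vec j$. The field $\vec F$ is confined to the windows that meet ${\cal N}$. By (\ref{eq:sparse}), there are at most $C\ell/\xi^2$ of these per unit area. On a line of fixed $q$ in a window, ${\cal N}$ occupies a bounded number of intervals of length $O(\epsilon)$, on each of which $\psi$ runs monotonically between $-4\epsilon$ and $4\epsilon$. Changing variables from $p$ to $\psi$ and using $\int w\,dh=0$, we find $\int w(\psi/\epsilon)\,dp=O(\epsilon^2)$ on each interval. Let $\vec F_0$ be the average of $\vec F$ along the line. Then $\vec F=\partial_p\vec A+\vec F_0$, where $\vec A$ vanishes at both ends of the line. It is $O(M\epsilon^{m+1})$ on the intervals and $O(M\epsilon^{m+2})$ elsewhere. For each window, therefore,
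\begin{equation}
\int|\vec A|^2\,d^2r\le CM^2\epsilon^{2m+3},\qquad |\vec F_0|\le CM\epsilon^{m+2}.
\label{eq:A}
\end{equation}

The small net force $\int\vec F_0\,d^2r$ can be removed by a local correction. Let $\gamma\ge0$ be a fixed smooth bump that equals 1 on the six triangles around the positive end of the gate, and add $\zeta=\gamma\,\vec k\cdot\nabla\psi$ to $u$. This adds $-\tau(\psi)\nabla\zeta$ to $\vec F$, with integral $\mathsf H\vec k$, where
\[
\mathsf H=\int\gamma\,\tau'(\psi)\,\nabla\psi\otimes\nabla\psi\,d^2r .
\]
By the definition of a gate, $\tau(\psi)$ is larger at the center of the six triangles than anywhere on their outer boundary. It is thus not constant along any direction, and $\mathsf H$ is positive definite. This holds uniformly, because $\mathsf H$ depends continuously on finitely many $X_i$ that range over a compact set. We can therefore cancel the net force with $|\vec k|\le CM\epsilon^{m+2}$. Doing so at every window that meets ${\cal N}$ preserves (\ref{eq:means}) and (\ref{eq:norms}).

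We now integrate the term $\partial_p\vec A\cdot\vec j$ by parts. The remainder $\vec F_0-\tau\nabla\zeta$ has zero integral, so we may subtract from $\vec j$ its local mean and use the Poincar\'e inequality. By (\ref{eq:A}), each window contributes to $\int\vec F\cdot\vec j\,d^2r$ at most $CM\epsilon^{m+3/2}$ times the $L^2$ norm of $\nabla\vec j$ on a disk of fixed radius. Summing over windows with the Schwarz inequality gives
\begin{equation}
\langle\vec F\cdot\vec j\rangle^2\le CM^2\epsilon^{2m+3}\frac{\ell}{\xi^2}\langle|\nabla\vec j|^2\rangle
\le\frac{C\epsilon^{2m+3}}{\ell\eta}R_{xx}=C\epsilon^mR_{xx}.
\end{equation}
This completes the proof of (\ref{eq:main}).

We turn now to disorder on several length scales. Take $m=1$, a symmetric distribution of the $X_i$, and $\langle\psi^2\rangle=1$. Restoring units, let
\[
\rho_{xy}=\rho_0+\lambda\sum_{k=1}^N\psi_k(\vec r/a_k),\qquad a=a_1\ll a_2\ll\dots\ll a_N,
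\]
where the $\psi_k$ are independent copies of $\psi$. As in Ref.~\cite{SH}, we mean by this the limit in which each scale sees the macroscopic tensor of the finer scales as its local tensor, and viscosity acts only on the finest. Reversing the sign of $\psi_k$ transposes the macroscopic tensor without changing the ensemble, so no scale shifts the Hall resistivity, and $R_{xy}=\rho_0$. Let $\lambda y_k$ be the longitudinal resistivity after $k$ scales. Then $y_1\asymp\epsilon$ and $y_{k+1}=\Phi(y_k)$, where $\Phi(y)$ is the single-scale value of $R_{xx}/\lambda$ at $\tilde\rho=\lambda y$ and $\eta=0$.

For small $y$, Eq.~(\ref{eq:main}) gives $\Phi(y)\asymp y^{3/13}$. For other $y$ we use a standard argument \cite{AM}. Let $\Gamma$ project onto divergence-free fields of zero mean. The fluctuation $\vec j_1=\vec j-\vec j_0$ obeys
\[
y\,\vec j_1+\Gamma(\psi\,\vec j_1\times\hatn z)=-\Gamma(\psi\,\vec j_0\times\hatn z).
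\]
The two terms on the left are orthogonal. The right side has mean square $\frac12$, by sixfold symmetry and because turning a field through a right angle exchanges its curl-free and divergence-free parts. Since $\Phi=y(1+\langle|\vec j_1|^2\rangle)$, we obtain
\begin{equation}
1+\frac1{2(y^2+\psi_{\max}^2)}\le\frac{\Phi(y)}y\le1+\frac1{2y^2},
\label{eq:Phi}
\end{equation}
where $\psi_{\max}=\sup|\psi|$.

It follows that $\ln\Phi(y)=\frac3{13}\ln y+O(1)$ for all $y\le1$. Under iteration the errors form a convergent geometric series. Hence $\ln y_k=(\frac3{13})^{k-1}\ln\epsilon+O(1)$, uniformly up to the first index $k_*$ at which $y_k\ge1$. Define
\begin{equation}
N_0=1+\frac{\ln\ln(1/\epsilon)}{\ln(13/3)},
\end{equation}
which equals $\ln\ln(\lambda/\tilde\rho)/\ln(13/3)$ in the resistive regime. The estimate for $\ln y_k$ shows that $k_*\ge N_0-C$, and that $y_k\ge c$ once $k\ge N_0$. The lower bound in (\ref{eq:Phi}) then gives $k_*\le N_0+C$. Beyond $k_*$, Eq.~(\ref{eq:Phi}) shows that $y_{k+1}^2-y_k^2$ is at least $c$ and equals $1+O(y_k^{-2})$. Summing these increments, we find
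\begin{equation}
\begin{array}{ll}
R_{xx}\asymp\lambda\,\epsilon^{(3/13)^{N-1}}, & N\le N_0,\\[4pt]
R_{xx}^2=\lambda^2\left[N-N_0+O\big(\ln(2+N-N_0)\big)\right],\qquad & N\ge N_0,
\end{array}
\label{eq:multi}
\end{equation}
with constants independent of $N$ and $\epsilon$.

The total rms fluctuation of $\rho_{xy}$ is $\lambda\sqrt N$. If $\mu$ now denotes the total rms density fluctuation, this equals $|f'(\nu_0)|\nu_0\mu/n_0=(\mu/n_0)B\,dR_{xy}/dB$, for $R_{xy}$ increasing with $B$. For $N\ge N_0$ we thus obtain the resistivity law (\ref{eq:law}) with
\begin{equation}
\alpha=\frac{\mu}{n_0}\left[1-\frac{N_0}N+O\!\left(\frac{\ln N}N\right)\right]^{1/2}.
\label{eq:alpha}
\end{equation}
For weak dissipation, $\alpha$ approaches the field-independent value $\mu/n_0$ if and only if $N/N_0$ is large. This is a mild condition, since $N_0$ rises only from about 1 to about 2 as $\lambda/\tilde\rho$ goes from $10^2$ to $10^8$. The growth of $R_{xx}$ as $\sqrt N$ at fixed $\tilde\rho$ is familiar from the tracer problem, where it has been proved for logarithmically correlated fields without scale separation \cite{Log}. What (\ref{eq:main}) adds is the sharp dependence on the local dissipation as it tends to zero.

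Some limits of these results should be noted. The form (\ref{eq:psi}) of the disorder is what allows us to use (i)--(iii). We expect the same exponents for short-range Gaussian fields, but have not proved this, nor have we shown that $R_{xx}/\lambda\epsilon^m$ converges. Equation (\ref{eq:alpha}) assumes widely separated scales and a linearized $f$, and its error term is not small when $N$ is small. It also leaves in place the difficulty with magnitudes noted in Ref.~\cite{SH}, because $\alpha\approx0.03$ requires rms density fluctuations of about three percent. A density gradient across the sample gives a related derivative rule \cite{Pan}, and may be the more important effect in some experiments.

In summary, the percolation exponents proposed for the resistivity law are exact for the media considered here, for both resistive and viscous dissipation. The current cannot change them by cutting across the loops of a critical contour, because every channel is forced through a finite fraction of that contour's length. With disorder on several scales, the memory of the local dissipation is lost after a number of scales that grows only as a double logarithm, and the coefficient of the law then tends to the relative rms fluctuation of the density.

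\end{document}
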